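\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ho}{\mathrm{Homeo}_{0}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Conjugates of non-spreading homeomorphisms of surfaces with boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setlength{\parskip}{6pt}

\begin{abstract}
A homeomorphism of a compact surface which is isotopic to the identity is non-spreading if, in the universal cover, the diameters of the iterates of a fundamental domain grow sublinearly. Militon proved that, on a surface with nonempty boundary and negative Euler characteristic, such a homeomorphism has conjugates arbitrarily close to the identity. We give a short proof of this theorem. By taking midpoints, we build an almost invariant map from the universal cover to a tree. This map provides a family of arcs, which we straighten, and it only remains to stretch a collar of the boundary. The same argument applies to the annulus and to the M\"obius strip, with a rotation in place of the identity. We also recover the fact that, on a surface with boundary, the non-spreading homeomorphisms are exactly the distorted ones.
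\end{abstract}

\section{Non-spreading homeomorphisms and their conjugates}

On the circle, a single formula conjugates an orientation-preserving homeomorphism close to a rotation. Let $\varphi:\R\to\R$ be a lift of this homeomorphism and let $\alpha$ be its translation number. The average $\sigma_n=\frac1n\sum_{k=0}^{n-1}\varphi^k$ is again the lift of a circle homeomorphism, and
\begin{equation}\label{circle}
|\sigma_n\varphi(x)-\sigma_n(x)-\alpha|=\frac{|\varphi^n(x)-x-n\alpha|}{n}\leq\frac1n .
\end{equation}
This device is classical (see for instance \cite[Section 2]{EBN}). On a surface, an average of homeomorphisms need not be injective, and the known results were obtained by constructing curves which are disjoint from many of their iterates. Kwapisz \cite{Kwa} did this for totally irrational $C^1$ pseudo-rotations of the torus. B\'eguin, Crovisier, Le Roux and Patou \cite{BCLRP} treated irrational pseudo-rotations of the closed annulus. Militon \cite{Mil18} then settled the rational case on the annulus, the case of the disc, and the case of surfaces with boundary and negative Euler characteristic. The purpose of this article is to show that averaging still works when the surface has a boundary, provided that one averages in a tree.

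Let $S$ be a compact connected surface, orientable or not. We write $\Ho(S)$ for the group of its homeomorphisms isotopic to the identity, with the uniform topology. All conjugates are taken in this group. The universal cover $\tS$ carries a length distance lifted from $S$, and $D\subset\tS$ is a compact connected fundamental domain. For $f\in\Ho(S)$, we obtain a lift $\tilde f$ by lifting an isotopy from the identity to $f$.

\begin{definition}
We say that $f\in\Ho(S)$ is \emph{non-spreading} when $\diam(\tilde f^n(D))=o(n)$.
\end{definition}

By the \v{S}varc--Milnor lemma, the choice of the length distance does not matter. The main result is the following theorem, which is Theorem 1.11 in \cite{Mil18}.

\begin{theorem}[Militon]\label{general}
Suppose that $\partial S\neq\emptyset$ and that $S$ is not the disc, the annulus or the M\"obius strip. Then the identity is a limit of conjugates of any non-spreading element of $\Ho(S)$.
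\end{theorem}

The annulus and the M\"obius strip are the quotients of $\R\times[-1,1]$ by $(x,t)\mapsto(x+1,t)$ and by $(x,t)\mapsto(x+1,-t)$ respectively. On both surfaces, the map $(x,t)\mapsto(x+\alpha,t)$ induces a homeomorphism $R_\alpha$, which we call a \emph{rotation}.

\begin{theorem}\label{annulus}
Let $S$ be the annulus or the M\"obius strip and let $f\in\Ho(S)$ be non-spreading. Let $\alpha$ be the translation number of $\tilde f$ on $\R\times\{1\}$. Then $R_\alpha$ is a limit of conjugates of $f$.
\end{theorem}

For the annulus, this is due to \cite{BCLRP} when $\alpha$ is irrational and to \cite{Mil18} when $\alpha$ is rational. The M\"obius strip is excluded in \cite{Mil18}.

\begin{remark}
Theorem \ref{annulus} applies to any \emph{pseudo-rotation} of the annulus, that is, to any $f$ such that the Birkhoff averages of the horizontal displacement of $\tilde f$ converge at every point to the same number $\alpha$. Indeed, this displacement then has mean $\alpha$ for every invariant probability measure. Hence the convergence is uniform, and $f$ is non-spreading.
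\end{remark}

For completeness, we also treat the disc, on which every element of $\Ho(S)$ is non-spreading.

\begin{theorem}[Militon]\label{disc}
Let $f\in\Ho(\mathbb{D}^2)$ have rotation number $\alpha$ on the boundary. Then the rotation $R_\alpha:z\mapsto e^{2i\pi\alpha}z$ is a limit of conjugates of $f$.
\end{theorem}

The proof of Theorem \ref{general} in \cite{Mil18} has two parts. The first builds a system of arcs by nested inductions, on the number of arcs and on word length in $\pi_1(S)$. The second completes these arcs to a fine grid, by two more inductions and a study of cases. Here, all the arcs are read off at once from a map to a tree, and the grid is replaced by a conjugation in the direction transverse to the boundary. Theorems \ref{general} and \ref{annulus} are proved together in Section \ref{sectgeneral}. Apart from basic surface topology, the only result used there is Epstein's theorem that homotopic arcs are isotopic.

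Several ingredients are borrowed. The plan of sending well-chosen arcs to standard ones comes from \cite{Kwa,BCLRP,Mil18}. The midpoint construction of Subsection \ref{sectaverage} is the one used by Bochi and Navas for cocycles of isometries \cite[second proof of Theorem A]{BN}, which they adapted from \cite[Lemma 6.6]{BGS}. The nested collars of Subsection \ref{sectcollar} are a variant of the concentric loops used in \cite{Mil18} for the disc and the annulus. Our argument needs a boundary, and it does not address the conjecture made in \cite{Mil18} for closed surfaces.

\section{Distortion elements for surfaces with boundary}

Given a finite subset $\mathcal G$ of a group, we write $l_{\mathcal G}$ for the word length on the subgroup $\langle\mathcal G\rangle$.

\begin{definition}
An element $f$ of a group is \emph{distorted} if, for some finite subset $\mathcal G$, we have $f\in\langle\mathcal G\rangle$ and $l_{\mathcal G}(f^n)=o(n)$.
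\end{definition}

Franks and Handel \cite{FH} observed that distortion forces sublinear spreading. Calegari and Freedman \cite{CF} showed that all the elements of $\Ho(\mathbb S^d)$ are distorted. Militon proved in \cite{Mil14} that $f\in\Ho(S)$ is distorted when $d_n=\diam(\tilde f^n(D))$ satisfies $d_n\log d_n=o(n)$. In \cite{Mil18}, he obtained the following characterization, except for the M\"obius strip. When $\chi(S)<0$, we agree that the only rotation of $S$ is the identity.

\begin{corollary}\label{distortion}
Suppose that $\partial S\neq\emptyset$. For $f\in\Ho(S)$, the following are equivalent.
\begin{enumerate}
\item The homeomorphism $f$ is non-spreading.
\item Some rotation of $S$ is a limit of conjugates of $f$.
\item The homeomorphism $f$ is distorted in $\Ho(S)$.
\end{enumerate}
\end{corollary}

In particular, the converses of Theorems \ref{general} and \ref{annulus} hold. A direct proof of the corollary is given in Section \ref{sectdistortion}.

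\section{Conjugacy classes: general case}\label{sectgeneral}

In this section, $S$ has nonempty boundary and is not the disc. We first describe coordinates on $\tS$. We then state four results, deduce Theorems \ref{general} and \ref{annulus} from them, and prove them in turn.

The surface $S$ is a disc with $l=1-\chi(S)\geq1$ bands attached, possibly twisted. The cores of the bands, joined to the centre of the disc, form a wedge $\Gamma$ of $l$ circles. The surface is the mapping cylinder of a map $\partial S\to\Gamma$ which never backtracks and runs twice over each edge, once for each side of the band. Let $T$ be the universal cover of $\Gamma$. It is a tree of valence $2l$, and we give its edges length $1$. Lifting the map $\partial S\to \Gamma$ to $r:\partial\tS\to T$, we obtain
$$\tS=\big(\partial\tS\times[0,1]\big)/\!\sim,\qquad\text{where }(y,1)\sim(y',1)\text{ if }r(y)=r(y').$$
We regard the second coordinate $s$ as a function on $\tS$, so that $\partial \tS=\{s=0\}$. We extend $r$ to $\tS$ by $r(y,s)=r(y)$. The components of $\partial\tS$ are called \emph{boundary lines}. These coordinates have the following properties.
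\begin{enumerate}
\item The map $r$ sends each boundary line $L$ homeomorphically onto a complete geodesic of $T$. We use this to identify $L$ with $\R$, up to an isometry.
\item Each edge of $T$ is covered by exactly two boundary lines. If $p$ is interior to this edge, then $\lambda_p=r^{-1}(p)$ is an arc which joins these two lines.
\item The components of $\{s<1\}$ are the strips $L\times[0,1)$.
\end{enumerate}
We use the length distance $d$ for which each $L\times[0,1]$ is a flat strip. The map $r$ is $1$-Lipschitz, and
\begin{align}
d(x,x')&\leq d(r(x),r(x'))+(1-s(x))+(1-s(x'))&&\text{for all }x,x',\label{far}\\
d(x,x')&\leq d(r(x),r(x'))+|s(x)-s(x')|&&\text{for $x,x'$ in the same strip.}\label{near}
\end{align}
For two maps $v,w$ defined on $\tS$, we set $d(v,w)=\sup_x d(v(x),w(x))$.

Let $\cH$ be the group of homeomorphisms of $\tS$ obtained by lifting isotopies of $S$ which start at the identity. Its elements commute with the deck transformations, and they restrict to increasing homeomorphisms of each boundary line. Fix a non-spreading $f\in\Ho(S)$ and let $F=\tilde f\in\cH$.

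If $l\geq2$, let $R$ be the identity of $\tS$ and let $\tau$ be the identity of $T$. A reader interested only in Theorem \ref{general} can therefore erase $\tau$ everywhere. If $l=1$, then $\tS=\R\times[-1,1]$, $T=\R$, $r(x,t)=x$ and $s(x,t)=1-|t|$. In this case, let $R(x,t)=(x+\alpha,t)$ and $\tau(x)=x+\alpha$, with $\alpha$ as in Theorem \ref{annulus}. In both cases, $R$ preserves $s$ and each strip, and $rR=\tau r$.

\begin{lemma}\label{drift}
We have $d(rF^n,\tau^nr)=o(n)$.
\end{lemma}

\begin{definition}
A continuous map $u:\tS\to T$ is \emph{admissible} if it commutes with the deck transformations and if, on each boundary line $L$, it is equal to $r\sigma_L$ for some increasing homeomorphism $\sigma_L$ of $L$.
\end{definition}

\begin{proposition}\label{average}
If $n$ is a power of $2$, there is an admissible map $u$ such that
$$d(uF,\tau u)\leq\frac1n\,d(rF^n,\tau^nr).$$
\end{proposition}

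\begin{proposition}\label{straighten}
For any admissible map $u$ and any integer $N\geq2$, there is a conjugate $G$ of $F$ in $\cH$ such that
$$d(rG,\tau r)\leq d(uF,\tau u)+\frac3N.$$
\end{proposition}

\begin{proposition}\label{collar}
For any $G\in\cH$ and any integer $N\geq2$, there is a conjugate $G'$ of $G$ in $\cH$ such that
$$d(G',R)\leq d(rG,\tau r)+\frac4N.$$
\end{proposition}

\begin{proof}[Proof of Theorems \ref{general} and \ref{annulus}]
Applied in this order, the three propositions give a conjugate $G'$ of $F$ in $\cH$ with
$$d(G',R)\leq\frac1n\,d(rF^n,\tau^nr)+\frac7N.$$
By Lemma \ref{drift}, the right-hand side is as small as we wish when $n$ and $N$ are large. It remains to project to $S$.
\end{proof}

\subsection{Sublinear displacement in the tree}

\begin{proof}[Proof of Lemma \ref{drift}]
By equivariance, it is enough to bound $d(rF^n(x),\tau^nr(x))$ for $x\in D$. Any compact set $K\subset\tS$ lies in a connected finite union of translates of $D$, so that $\diam(F^n(K))=o(n)$.

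If $l=1$, take $x_0\in\R\times\{1\}$. We have $rF^n(x_0)=n\alpha+o(n)$, and we conclude by taking $K=D\cup\{x_0\}$.

If $l\geq2$, take a vertex $q$ of $T$. There are $2l\geq4$ boundary lines $L$ with $q\in r(L)$. Let $K$ be a compact connected set which contains $D$ and meets all of them. Then $F^n(K)$ also meets all of them. A component of $T-\{q\}$ meets only two of the geodesics $r(L)$ in question, namely those which contain the edge leading from $q$ into this component. Hence the connected set $rF^n(K)$ contains $q$. For $x\in D$, we get
$$d(rF^n(x),r(x))\leq\diam(F^n(K))+d(q,r(x)),$$
and the last term is bounded.
\end{proof}

\subsection{An almost invariant map to the tree}\label{sectaverage}

\begin{proof}[Proof of Proposition \ref{average}]
Write $\mu(a,b)$ for the midpoint of two points $a,b$ of $T$. Looking at the tripod spanned by three points, one sees that
\begin{equation}\label{mid}
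d(\mu(a,b),\mu(b,c))\leq\tfrac12\,d(a,c).
\end{equation}
In particular, $\mu$ is continuous. Given an admissible map $v$ and an integer $m\geq1$, set
$$v'=\mu\big(v,\ \tau^{-m}vF^m\big).$$
This map is continuous and equivariant. On a boundary line $L$, it is the arithmetic mean of two increasing homeomorphisms from $L$ onto $r(L)\simeq\R$. Hence it is admissible. Moreover,
$$\tau^{-m}v'F^m=\mu\big(\tau^{-m}vF^m,\ \tau^{-2m}vF^{2m}\big),$$
so that \eqref{mid} gives
$$d(v'F^m,\tau^mv')\leq\tfrac12\,d(vF^{2m},\tau^{2m}v).$$
Start from $v=r$ and perform this operation with $m=n/2,\,n/4,\dots,1$ successively. The last map is the required $u$.
\end{proof}

\subsection{Straightening the arcs}

We use the following result \cite[Theorem 3.1]{Eps}.

\begin{theorem}[Epstein]\label{Epstein}
Let $\beta$ and $\lambda$ be simple arcs in a compact surface $\Sigma$, orientable or not, which meet $\partial\Sigma$ exactly at their endpoints. If they are homotopic with fixed endpoints, then $\beta$ is carried onto $\lambda$ by an isotopy of $\Sigma$ which starts at the identity and fixes $\partial\Sigma$ pointwise.
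\end{theorem}

\begin{proof}[Proof of Proposition \ref{straighten}]
For $H\in\cH$, replacing the pair $(u,F)$ with $(uH^{-1},HFH^{-1})$ does not change $d(uF,\tau u)$. We make two such replacements, in order to bring $u$ close to $r$ on a graph. We then show that this is enough.

\textbf{First step.} \emph{We may assume that $u=r$ on $\partial\tS$.}

The maps $\sigma_L$ define an equivariant homeomorphism $\sigma$ of $\partial\tS$. Using the affine structure of the boundary lines, set
$$H(y,s)=\big((1-s)\sigma(y)+sy,\ s\big).$$
This is the identity on $\{s=1\}$, so it defines an equivariant homeomorphism of $\tS$. It belongs to $\cH$, as one sees by moving $\sigma$ linearly to the identity. Finally, $uH^{-1}=r$ on $\partial\tS$.

\textbf{Second step.} Cut each edge of $T$ into $N$ equal segments and let $P$ be the set of their midpoints. For $p\in P$, let $I_p$ be the open segment with midpoint $p$. Set $X=\partial\tS\cup\bigcup_{p\in P}\lambda_p$. \emph{We may assume that $d(u(z),r(z))\leq\frac1{2N}$ for every $z\in X$.}

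Let $\bar u:S\to\Gamma$ be the map induced by $u$, and let $I\subset\Gamma$ be the projection of some $I_p$. By the first step, the open set $\bar u^{-1}(I)$ meets $\partial S$ in two intervals $J$ and $J'$, each of which is mapped homeomorphically onto $I$.

We claim that the component $V$ of $\bar u^{-1}(I)$ which contains $J$ also contains $J'$. Consider the circle obtained from $\Gamma$ by collapsing $\Gamma-I$ to a base point. Map $S$ to this circle, by $\bar u$ on $V$ and to the base point elsewhere. This map is continuous, because $\bar u$ sends the frontier of $V$ outside $I$. If $V$ missed $J'$, this map would have odd total degree on $\partial S$. This is impossible, since $\partial S$ is null-homologous modulo $2$. The claim is proved.

Hence the endpoints of the projection of $\lambda_p$ are joined by a simple arc in $V$, which meets $\partial S$ only at these points. Choose one such arc for each of the $lN$ segments $I$. These arcs are pairwise disjoint, because the sets $\bar u^{-1}(I)$ are. Their lifts form a family $(\beta_p)_{p\in P}$ with $u(\beta_p)\subset I_p$. The endpoints of $\beta_p$ are the two points of $\partial\tS\cap u^{-1}(p)$, that is, the endpoints of $\lambda_p$.

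Now move the projections of the $\beta_p$ onto those of the $\lambda_p$, one at a time, by applying Theorem \ref{Epstein} in the surface cut along the arcs already in place. The homotopy hypothesis holds at each stage. Indeed, the current arc $\beta_p$ and the arc $\lambda_p$ have the same endpoints and avoid the arcs $\lambda_{p'}$ already in place, and the latter cut $\tS$ into simply connected pieces. We obtain $H\in\cH$ which fixes $\partial\tS$ pointwise and satisfies $H(\beta_p)=\lambda_p$ for all $p\in P$. The map $uH^{-1}$ is equal to $r$ on $\partial\tS$ and sends each $\lambda_p$ into $I_p$, as required.

\textbf{Third step.} Let $G$ be the conjugate of $F$ obtained after these two replacements. The arcs $\lambda_p$, $p\in P$, cut $\tS$ into closed discs, which we call \emph{cells}. A cell $C$ is the preimage under $r$ of a segment or a star of diameter $1/N$. Its boundary circle $\partial C$ is contained in $X$ and meets $\partial\tS$.

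Let $x\in\tS$, and take cells $C$ and $C'$ with $x\in C$ and $G(x)\in C'$. The discs $G(C)$ and $C'$ intersect. As they both meet $\partial\tS$, neither lies in the open disc bounded by the other. The surface $\tS$ is planar, so their boundary circles intersect, by the Jordan curve theorem. Thus there is a point $z\in\partial C$ with $G(z)\in\partial C'$. Since $z$ and $G(z)$ both belong to $X$,
$$d(rG(x),\tau r(x))\leq d(rG(z),\tau r(z))+\frac2N\leq d(uG(z),\tau u(z))+\frac3N.\qedhere$$
\end{proof}

\subsection{Stretching the collar}\label{sectcollar}

\begin{proof}[Proof of Proposition \ref{collar}]
The homeomorphisms $G^{\pm1}$ preserve $\{s=0\}$ and are lifted from the compact surface $S$. Hence we can choose successively numbers $1=s_N>s_{N-1}>\dots>s_0=0$ such that
$$G^{\pm1}(\{s\leq s_j\})\subset\{s<s_{j+1}\}\qquad\text{for }0\leq j<N.$$
Let $\psi$ be a homeomorphism of $[0,1]$ with $\psi(s_j)=j/N$ for all $j$. Define $H\in\cH$ by $H(y,s)=(y,\psi(s))$, and set $G'=HGH^{-1}$. As $rH=r$, the number $\eta=d(rG,\tau r)$ is also equal to $d(rG',rR)$. Moreover, $G'$ and its inverse send $\{s\leq j/N\}$ into $\{s<(j+1)/N\}$ for $0\leq j<N$. Therefore
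$$|s(G'(x))-s(x)|\leq\frac2N\qquad\text{for every }x\in\tS.$$

If $s(x)>1-1/N$, then \eqref{far} gives $d(G'(x),R(x))\leq\eta+3/N+1/N$.

Otherwise, $x$ belongs to $L\times[0,1-1/N]$ for some boundary line $L$. The image of this set under $G'$ is connected, contains $L$ and lies in $\{s<1\}$. It is thus contained in the strip $L\times[0,1)$, which also contains $R(x)$. Then \eqref{near} gives $d(G'(x),R(x))\leq\eta+2/N$.
\end{proof}

\begin{remark}
As in \cite{Mil18}, Theorem \ref{general} also holds in the identity component $\Ho(S,\partial S)$ of the group of homeomorphisms which are the identity near $\partial S$. Indeed, for $f$ in this group, the map $u$ of Proposition \ref{average} is already equal to $r$ on $\partial\tS$. The conjugating homeomorphism that we construct is then isotopic to the identity relative to $\partial S$. By copying it onto the complement of a thin collar, we approximate it uniformly by elements of $\Ho(S,\partial S)$.
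\end{remark}

\section{Conjugacy classes: case of the disc}

Here the tree is reduced to a point, and only \eqref{circle} and the stretching of the collar are needed.

\begin{proof}[Proof of Theorem \ref{disc}]
Let $\epsilon>0$ and set $s(z)=1-|z|$. Conjugate $f$ by the radial extension of the circle homeomorphism $\sigma_n$ of \eqref{circle}, with $n$ large. We may then assume that the inequality
\begin{equation}\label{angle}
\left|\frac{f(z)}{|f(z)|}-R_\alpha\Big(\frac z{|z|}\Big)\right|<\epsilon
\end{equation}
holds on the boundary, hence on $\{s\leq c\}$ for some small $c>0$. Choose numbers $s_j$ for $f$ as in the proof of Proposition \ref{collar}, with $s_{N-1}\leq c$, and conjugate $f$ by the corresponding radial homeomorphism. The resulting homeomorphism $g$ changes $|z|$ by at most $2/N$, and it satisfies \eqref{angle} for $|z|\geq1/N$. Hence $|g(z)-R_\alpha(z)|$ is at most $\epsilon+2/N$ when $|z|\geq1/N$, and at most $4/N$ otherwise.
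\end{proof}

\section{Distortion elements: proof of the corollary}\label{sectdistortion}

We use the classical fragmentation lemma (see \cite{Fis,Bou}) in the following form. For any finite open cover of $S$, there are an integer $C$ and an open neighbourhood $\mathcal V$ of the identity in $\Ho(S)$ such that every element of $\mathcal V$ is a product of $C$ homeomorphisms, each supported in a member of the cover. We fix a cover by the unit discs and half-discs of finitely many charts, each chart being modelled on the plane or on the closed half-plane.

The next lemma is known. Its proof is the commutator construction of \cite{CF}; see also \cite{LRM}, and \cite{Mil14} for a logarithmic bound.

\begin{lemma}\label{sequence}
For any sequence $(w_j)_{j\geq1}$ in $\mathcal V$, there is a finite set $\mathcal G\subset\Ho(S)$ such that $w_j\in\langle\mathcal G\rangle$ for all $j$ and $l_{\mathcal G}(w_j)=O(j)$.
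\end{lemma}

\begin{proof}[Proof of Corollary \ref{distortion}]
The implication $1\Rightarrow2$ is given by Theorems \ref{general}, \ref{annulus} and \ref{disc}.

Let us prove $2\Rightarrow3$. A rotation has arbitrarily large powers in $\mathcal V$. Hence there are integers $n_j\geq j^2$ and elements $h_j\in\Ho(S)$ such that $w_j=h_jf^{n_j}h_j^{-1}$ belongs to $\mathcal V$. The connected group $\Ho(S)$ is generated by $\mathcal V$. We apply Lemma \ref{sequence} twice: to $(w_j)$, and to a sequence which lists factors in $\mathcal V$ of $f$ and of all the $h_j$. This gives a finite set $\mathcal G$ such that $\langle\mathcal G\rangle$ contains $f$ and all the $h_j$, and $l_{\mathcal G}(w_j)=O(j)$. The stable length $\ell(g)=\lim l_{\mathcal G}(g^n)/n$ is homogeneous and invariant under conjugation in $\langle\mathcal G\rangle$. Thus $n_j\ell(f)=\ell(w_j)=O(j)$, and $\ell(f)=0$.

For $3\Rightarrow1$, we recall the argument of \cite{FH,Mil14}. Suppose that $l_{\mathcal G}(f^n)=o(n)$. The lifts $\tilde g$, for $g\in\mathcal G$, move points by at most some constant $M$. Hence some lift of $f^n$ moves points by at most $Ml_{\mathcal G}(f^n)$. This lift differs from $\tilde f^n$ by an isometry, so that $\diam(\tilde f^n(D))\leq\diam(D)+2Ml_{\mathcal G}(f^n)=o(n)$.
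\end{proof}

\begin{proof}[Proof of Lemma \ref{sequence}]
By fragmentation, it suffices to treat a sequence $(g_j)_{j\geq1}$ supported in the closed unit disc or half-disc $B$ of one chart. By the Alexander trick, any homeomorphism with compact support in this chart belongs to $\Ho(S)$.

Take a strongly contracting homothety of the chart, centred outside $B$ (and on the boundary, for a half-plane), and cut it off far away. We get a homeomorphism $b$, supported in a larger disc or half-disc $B'$, such that the sets $b^k(B)$, $k\geq0$, are pairwise disjoint and shrink to a point. In the same way, take $a$ with compact support in the chart such that the sets $a^j(B')$, $j\geq0$, are pairwise disjoint and shrink to a point. The product
$$\phi=\prod_{j\geq1,\ k\geq0}(a^jb^k)\,g_j\,(a^jb^k)^{-1}$$
is a homeomorphism with compact support in the chart, since its factors have disjoint supports whose diameters tend to $0$. The homeomorphism $\phi_j=a^{-j}\phi a^j$ preserves $B'$ and is equal there to $\prod_{k\geq0}b^kg_jb^{-k}$. As $b$ is supported in $B'$, we obtain $\phi_jb\phi_j^{-1}b^{-1}=g_j$. Thus $g_j$ is a word of length at most $4j+4$ in $a$, $b$ and $\phi$.
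\end{proof}

\end{document}
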